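\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem*{defin}{DEFINITION}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A Formula for the Boyd Indices of Orlicz--Lorentz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{ABSTRACT}

We determine the Boyd indices of the Orlicz--Lorentz spaces $L_{F,G}$. When $G$ is dilatory, and so in particular whenever the space is quasi-normed, they are given by a convergence test on $F$ and $G$. This replaces the estimates of Montgomery-Smith by equalities and answers a question of his. We deduce that every pair of values allowed by his estimates for $L_{1,G}$ occurs. For the spaces that the test does not cover, we show that it can fail, and we prove an exact but less explicit criterion. Finally, we give criteria for quasi-normability and $p$-convexity.

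\section{INTRODUCTION}

Boyd (1969) attached to a rearrangement invariant space two numbers that measure the growth of its dilation operators and govern weak type interpolation. For Orlicz spaces (Boyd, 1971) and for Lorentz spaces they can be found by testing on characteristic functions, that is, they equal the Zippin indices.

For the Orlicz--Lorentz spaces this is no longer so. Montgomery-Smith (1992, Section~3) listed the calculation of their Boyd indices among four basic questions about these spaces. Later (1995, Theorem~3.1) he proved that, in terms of the Matuszewska--Orlicz indices,
\begin{equation}\label{old}
\begin{split}
p_m(F)&\ge p(L_{F,G})\ge p_m(F\circ G^{-1})\,p_m(G)\ge p_m(F)p_m(G)/q_m(G),\\
q_m(F)&\le q(L_{F,G})\le q_m(F\circ G^{-1})\,q_m(G)\le q_m(F)q_m(G)/p_m(G).
\end{split}
\end{equation}
He showed that the right hand bounds can be attained, which settled a problem of Maligranda (1985). He asked for something more precise than (\ref{old}), and in particular for a description of those $G$ for which both indices of $L_{1,G}$ equal $1$. Kami\'nska, Maligranda and Persson (2003) obtained estimates in the wider setting of Calder\'on--Lozanovski\u\i\ spaces, and exact values in some cases. We know of no earlier general formula.

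We first show that the indices are found by collecting the multiples of characteristic functions on which a single dilation misbehaves, and asking whether their supremum has finite modular. This works if either $G$ or $G\circ F^{-1}$ is dilatory. Next we turn the test into one explicit integral for slowly oscillating functions, and use it to find all possible values of the indices of $L_{1,G}$. We then treat the case in which neither function is dilatory. The last results concern quasi-norms and convexity, and show that this remaining case contains no quasi-normed space.

Comparing two modulars up to an integrable error is the classical way to prove inclusions between Musielak--Orlicz spaces (Musielak, 1983, Section~8), and Nekvinda (2002) applied a condition of this type to shifts on $\ell^{p_n}$. Counting the exceptional scales of an Orlicz function appears in Montgomery-Smith (1992) and Kalton (1993). Our lower bound uses test functions with many small steps, as does the example of Montgomery-Smith (1995). The main new point is Proposition~\ref{upper}: a finite error for one dilation accumulates only linearly under iteration.

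\section{DEFINITIONS}

We keep the conventions of Montgomery-Smith (1995). The measure space is $(0,\infty)$ with Lebesgue measure $\lambda$, and $f^*$ is the non-increasing rearrangement of $|f|$. Suprema and infima of empty sets of positive numbers are $0$ and $\infty$ respectively.

\begin{defin}
A \emph{$\varphi$-function} is an increasing homeomorphism $F$ of $[0,\infty)$. We put $\tilde F(t)=1/F(1/t)$ and $\tilde F(0)=0$. We call $F$ \emph{dilatory} if for some $K>1$ we have $F(Kt)\ge2F(t)$ for all $t$. The \emph{Matuszewska--Orlicz indices} are
\[
p_m(F)=\sup\Bigl\{p:\inf_{t>0,\,b>1}\frac{F(bt)}{b^pF(t)}>0\Bigr\},\qquad
q_m(F)=\inf\Bigl\{q:\sup_{t>0,\,b>1}\frac{F(bt)}{b^qF(t)}<\infty\Bigr\}.
\]
\end{defin}

\begin{defin}
Given $\varphi$-functions $F$ and $G$, let $W=\tilde G\circ\tilde F^{-1}$, and define the \emph{modular}
\[
\rho(f)=\int_0^\infty G(f^*(x))\,dW(x)=\int_0^\infty W(\lambda\{|f|>t\})\,dG(t).
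\]
The \emph{Orlicz--Lorentz space} $L_{F,G}$ consists of the functions for which $\norm f=\inf\{c:\rho(f/c)\le1\}$ is finite. If $F(t)=t$, we write $L_{1,G}$.
\end{defin}

The function $W$ may be any $\varphi$-function, and it is dilatory exactly when $G\circ F^{-1}$ is. The modular is the $dW\times dG$ measure of the region under the graph of $f^*$. Hence, for non-increasing non-negative functions,
\begin{equation}\label{measure}
\rho\bigl(\sup_i f_i\bigr)\le\sum_i\rho(f_i),\qquad
\rho(f\vee g)+\rho(f\wedge g)=\rho(f)+\rho(g).
\end{equation}

\begin{defin}
Let $d_af(x)=f(ax)$, and let $N(a)=\sup\{\norm{d_af}:\norm f\le1\}$, which may be infinite. The \emph{Boyd indices} are
\[
p(L_{F,G})=\sup\Bigl\{p:\sup_{a<1}a^{1/p}N(a)<\infty\Bigr\},\qquad
q(L_{F,G})=\inf\Bigl\{q:\sup_{a>1}a^{1/q}N(a)<\infty\Bigr\}.
\]
The \emph{Zippin indices} are obtained by allowing only characteristic functions $f$. They equal $p_m(F)$ and $q_m(F)$.
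\end{defin}

The function $N$ is non-increasing and submultiplicative. When $a,c>0$ are understood, we write
\[
D=c^{-1}d_a .
\]
By monotone convergence, $N(a)\le c$ if and only if $\rho(Df)\le1$ whenever $\rho(f)\le1$. It is enough to check this for non-increasing $f\ge0$.

\begin{defin}
A \emph{rectangle} is a function $R=t\chi_{(0,x]}$ with \emph{height} $t>0$ and \emph{width} $x>0$. Its \emph{area} is $\rho(R)=G(t)W(x)$. We say that $R$ is \emph{$(a,c)$-exceptional} if $\rho(D^{-1}R)<\rho(R)\le1$, that is, if
\[
G(ct)\,W(ax)<G(t)\,W(x)\le1 .
\]
Let $E_{a,c}$ be the pointwise supremum of the $(a,c)$-exceptional rectangles, and put
\[
I(a,c)=\int_0^\infty G(E_{a,c}(x))\,dW(x).
\]
\end{defin}

Note that $I(a,c)$ is non-increasing in $c$. To write it as a series, define $x_n$ by $W(x_n)=2^n$ for $n\in\mathbb Z$. Let $u_n=u_n(a,c)$ be the supremum of the areas of the exceptional rectangles with width in $(x_{n-1},x_n]$. Lemma~\ref{cover} shows that $I(a,c)$ is comparable to $\sum u_n$.

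\section{THE BOYD INDICES OF THE ORLICZ--LORENTZ SPACES}

Our main result is the following. It needs no convexity, no $\Delta_2$-condition, and no monotonicity of the weight $dW$.

\begin{thm}\label{main}
Let $F$ and $G$ be $\varphi$-functions such that $G$ or $W$ is dilatory. Then
\begin{align*}
p(L_{F,G})&=\sup\{\,p: I(a,a^{-1/p})<\infty\text{ for some }a<1\,\},\\
q(L_{F,G})&=\inf\{\,q: I(a,a^{-1/q})<\infty\text{ for some }a>1\,\}.
\end{align*}
\end{thm}

We can also find the norm of each dilation, up to a factor that depends on neither $a$ nor $F$.

\begin{thm}\label{norms}
Suppose that $G(Kt)\ge2G(t)$ for all $t$, and let $c(a)=\inf\{c:I(a,c)\le1\}$. Then
\[
K^{-3}c(a)\le N(a)\le K^3c(a)\qquad(0<a<\infty).
\]
\end{thm}

The proofs rest on two lemmas and two propositions, which hold for all $\varphi$-functions $F$ and $G$.

\begin{lemma}\label{cover}
\begin{enumerate}
\item[i)] A non-increasing function $h\ge0$ lies under the supremum of the rectangles $h(x_n)\chi_{(0,x_{n+1}]}$, and their total area is at most $4\rho(h)$. We call these rectangles the \emph{standard cover} of $h$.
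\item[ii)] $\frac14\sum u_n\le I(a,c)\le2\sum u_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the first assertion is clear, and
\[
\sum_n2^{n+1}G(h(x_n))=4\sum_nG(h(x_n))\bigl(W(x_n)-W(x_{n-1})\bigr)\le4\rho(h).
\]
For (ii), let $t\chi_{(0,x]}$ be exceptional, with $x_{n-1}<x\le x_n$. Then $G(t)\le2^{1-n}u_n$, so this rectangle lies under the one with width $x_n$ and area $2u_n$. Now (\ref{measure}) gives the upper bound. Also $t\le E_{a,c}(x_{n-1})$, whence $u_n\le2^nG(E_{a,c}(x_{n-1}))$. The lower bound follows from (i).
\end{proof}

\begin{lemma}\label{absorb}
Let $Q$ be a rectangle with $\rho(Q)\le1$ and $\rho(DQ)>\rho(Q)$. Then every rectangle $R\le DQ$ of area at most $1$ satisfies $R\le E_{a,c}$.
\end{lemma}

\begin{proof}
If $\rho(DQ)\le1$, then $DQ$ is itself exceptional. Otherwise, by continuity, there is a rectangle $R'$ of area exactly $1$ with $R\le R'\le DQ$. Then $D^{-1}R'$ lies under $Q$ and is different from $Q$. Hence $\rho(D^{-1}R')<\rho(Q)\le1=\rho(R')$, and so $R'$ is exceptional.
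\end{proof}

\begin{prop}\label{lower}
If $I(a,c)>1$, then there is a function $f$ with $\rho(f)\le1$ and $\rho(Df)>1/8$.
\end{prop}

\begin{proof}
By Lemma~\ref{cover}, the sum of the $u_n$ over either the even or the odd integers exceeds $1/4$. So there are exceptional rectangles $R_1,\dots,R_m$ with total area greater than $1/4$, whose widths $y_i$ satisfy $W(y_{i+1})\ge2W(y_i)$. Take such a family with $m$ minimal. Its total area is at most $1$ if $m=1$, and at most $1/2$ if $m>1$.

Let $g=\max_iR_i$ and $f=D^{-1}g$. Writing $t_i$ for the height of $R_i$, and $y_0=0$, we have
\[
\rho(g)\ge\sum_iG(t_i)\bigl(W(y_i)-W(y_{i-1})\bigr)\ge\tfrac12\sum_i\rho(R_i)>\tfrac18 .
\]
On the other hand, $\rho(f)\le\sum_i\rho(D^{-1}R_i)\le\sum_i\rho(R_i)\le1$.
\end{proof}

\begin{prop}\label{upper}
If $a\ne1$ and $I(a,c)<\infty$, then there is a constant $M$ such that
\[
\rho(D^kf/M)\le2+4k\,I(a,c)\qquad\text{whenever }\rho(f)\le\tfrac12\text{ and }k\ge0 .
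\]
\end{prop}

\begin{proof}
Define $\ell(x)$ by $G(\ell(x))W(x)=1/2$. The rectangle $\ell(x)\chi_{(0,x]}$ is exceptional exactly when $\ell(ax)>c\,\ell(x)$. Since $\sum u_n<\infty$, only finitely many $u_n$ are as large as $1/2$. Therefore $\ell(ax)\le c\,\ell(x)$ for all $x$ outside some compact subinterval of $(0,\infty)$. On that interval $\ell(ax)/\ell(x)$ is bounded, and the number of terms of $x,ax,a^2x,\dots$ that fall in it is bounded independently of $x$. Hence there is $M\ge1$ with
\[
D^k\ell\le M\ell\qquad(k\ge0).
\]
Let $f\ge0$ be non-increasing with $\rho(f)\le1/2$. Then $f\le\ell$, and so the functions $f_k=D^kf/M$ all satisfy $f_k\le\ell$.

We show by induction that $f_k$ lies under the supremum of a countable family $\mathcal Q_k$ of rectangles, each of area at most $1$, with total area at most $2+4kI(a,c)$. By (\ref{measure}), this will finish the proof. Observe that if $h\le\ell$, then every rectangle in the standard cover of $h$ has area at most $1$. So for $\mathcal Q_0$ we may take the standard cover of $f_0$.

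Given $\mathcal Q_k$, we have
\[
f_{k+1}\le\sup_{Q\in\mathcal Q_k}\,(DQ\wedge\ell).
\]
If $Q\in\mathcal Q_k$ and $\rho(DQ)>\rho(Q)$, then $DQ\wedge\ell\le E_{a,c}\wedge\ell$ by Lemma~\ref{absorb}, because $DQ\wedge\ell$ is a supremum of rectangles of area at most $1/2$. So we let $\mathcal Q_{k+1}$ consist of those $DQ$ with $Q\in\mathcal Q_k$ and $\rho(DQ)\le\rho(Q)$, together with the standard cover of $E_{a,c}\wedge\ell$. The total area has increased by at most $4I(a,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G(Kt)\ge2G(t)$ for all $t$, put $(K_1,K_2)=(K,1)$. Otherwise choose $K$ with $W(Kx)\ge2W(x)$ for all $x$, and put $(K_1,K_2)=(1,K)$. In both cases the operator $S=K_1^{-1}d_{K_2}$ commutes with $D$ and satisfies $\rho(Sf)\le\frac12\rho(f)$.

If $I(a,c)>1$, then the function of Proposition~\ref{lower} satisfies $\rho(S^{-3}Df)>1$. Thus
\begin{equation}\label{nec}
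I(a,c)>1\quad\Longrightarrow\quad N(aK_2^{-3})>cK_1^{-3}.
\end{equation}
If $p<p(L_{F,G})$, then $a^{1/p}N(a)\to0$ as $a\to0$. So (\ref{nec}) shows that $I(a,a^{-1/p})\le1$ for all small $a$. In the same way, if $q>q(L_{F,G})$, then $I(a,a^{-1/q})\le1$ for all large $a$.

Conversely, suppose that $I(a,c)<\infty$, where $a\ne1$ and $c=a^{-1/r}$ with $r>0$. Let $n_k$ be the least integer with $2^{n_k-1}\ge2+4kI(a,c)$. If $\rho(f)\le1$, then Proposition~\ref{upper}, applied to $Sf^*$, gives $\rho(S^{n_k}D^kf/M)\le1$. Hence
\[
N(b_k)\le Mc^kK_1^{n_k},\qquad\text{where }b_k=a^kK_2^{n_k}.
\]
Since $n_k=O(\log k)$, we have $\log b_k\sim k\log a$ and $\log N(b_k)\le-(k/r)\log a+o(k)$. Let $b\to0$ if $a<1$, and $b\to\infty$ if $a>1$. We can choose $k\sim\log b/\log a$ with $b_k\le b$. As $N$ is non-increasing,
\[
\log N(b)\le-\tfrac1r\log b+o(|\log b|).
\]
Therefore $p(L_{F,G})\ge r$ if $a<1$, and $q(L_{F,G})\le r$ if $a>1$.
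\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
The lower bound is (\ref{nec}). For the upper bound, suppose that $I(a,c)\le1$, and let $f\ge0$ be non-increasing with $\rho(f)\le1/4$. Its standard cover has total area at most $1$.

Let $Q$ be a member of this cover with $\rho(DQ)>\rho(Q)$. If $\rho(DQ)>1$, then Lemma~\ref{absorb} would put two different rectangles of area $1$ under $E_{a,c}$, forcing $I(a,c)>1$. So $\rho(DQ)\le1$, and $DQ\le E_{a,c}$. It follows from (\ref{measure}) that $\rho(Df)\le1+I(a,c)\le2$. Thus $\rho(g)\le1$ implies $\rho(Dg/K^3)\le1$, that is, $N(a)\le K^3c$.
\end{proof}

\section{BOYD INDICES CAN TAKE ALL INTERMEDIATE VALUES}

For sufficiently regular functions, the parameter $a$ can be removed from Theorem~\ref{main}.

\begin{defin}
A $\varphi$-function $F$ is \emph{slowly oscillating} if it is continuously differentiable on $(0,\infty)$, the function $\pi_F(t)=tF'(t)/F(t)$ is bounded above and away from zero, and $\pi_F(bt)/\pi_F(t)\to1$ as $t\to0$ and as $t\to\infty$, uniformly for $1\le b\le2$.
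\end{defin}

\begin{thm}\label{smooth}
Let $F$ and $G$ be slowly oscillating. Then $p(L_{F,G})$ is the supremum of those $p$ for which
\[
\int_0^\infty\sup\Bigl\{\frac{G(t')}{G(t)}:0<t'\le t,\ \ \frac{\pi_F(t)\pi_G(t')}{\pi_G(t)}<p\Bigr\}\frac{dt}t<\infty ,
\]
and $q(L_{F,G})$ is the infimum of those $q$ for which the same holds with ``$<p$'' replaced by ``$>q$''.
\end{thm}

By (\ref{old}), the indices of $L_{1,G}$ lie in the ranges given in the next theorem. The example of Montgomery-Smith (1995, Theorem~4.1) is the case $\alpha=p/q$, $\beta=q/p$.

\begin{thm}\label{range}
Let $0<p<q<\infty$ and $p/q\le\alpha\le1\le\beta\le q/p$. Then there is a slowly oscillating $G$ with $p_m(G)=p$, $q_m(G)=q$, $p(L_{1,G})=\alpha$ and $q(L_{1,G})=\beta$.
\end{thm}

We also find how fast $G$ must oscillate before the Boyd and Zippin indices can separate.

\begin{cor}\label{loglog}
Let $G$ be slowly oscillating, with $\pi_G$ locally Lipschitz and
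\[
t\pi_G'(t)=o\bigl(1/\log|\log t|\bigr)\qquad(t\to0\text{ and }t\to\infty).
\]
Then the Boyd and Zippin indices of $L_{F,G}$ coincide for every $\varphi$-function $F$. This is false with $O$ in place of $o$.
\end{cor}

We work in logarithmic coordinates. Put $\phi(s)=\log\tilde F(e^s)$ and $\gamma(s)=\log\tilde G(e^s)$, and let $R(s,y)$ be the rectangle with width $e^{\phi(s)}$ and height $e^{-y}$. Its area is $e^{\gamma(s)-\gamma(y)}$. In the differentiable case, $\phi'(s)=\pi_F(e^{-s})$ and $\gamma'(s)=\pi_G(e^{-s})$.

\begin{proof}[Proof of Theorem \ref{smooth}]
We treat the upper index. For the lower index, take $\tau<0$ below, and reverse the inequalities among $r$, $q$ and $q'$. Let
\[
r(s,y)=\frac{\phi'(s)\gamma'(y)}{\gamma'(s)},\qquad
\Theta_q(s)=\sup\{e^{\gamma(s)-\gamma(y)}:y\ge s,\ r(s,y)>q\}.
\]
Then $\Theta_q$ is lower semicontinuous and at most $1$, and the integral in question is $\int_{\mathbb R}\Theta_q$. The width of $R(s,y)$ is in $(x_{n-1},x_n]$ exactly when $s$ is in $B_n=\{s:2^{n-1}<e^{\gamma(s)}\le2^n\}$. The lengths of the intervals $B_n$ are bounded above and away from zero.

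Let $a=e^\tau$ and $c=e^{-\tau/q}$, with $\tau>0$. For $\sigma$ between $0$ and $\tau$, put
\[
s_\sigma=\phi^{-1}(\phi(s)+\sigma),\qquad y_\sigma=y+\sigma/q,\qquad
\Delta(\sigma)=\gamma(y_\sigma)-\gamma(s_\sigma).
\]
Both $|s_\sigma-s|$ and $|y_\sigma-y|$ are at most a constant $C$ independent of $s$ and $y$. Since $D^{-1}R(s,y)=R(s_\tau,y_\tau)$, the rectangle $R(s,y)$ is exceptional if and only if $0\le\Delta(0)<\Delta(\tau)$. Moreover
\[
\Delta'(\sigma)=\frac{\gamma'(y_\sigma)}q-\frac{\gamma'(s_\sigma)}{\phi'(s_\sigma)}
\]
has the same sign as $r(s_\sigma,y_\sigma)-q$.

Suppose that $q'<q$ and $\int\Theta_{q'}<\infty$. If $R(s,y)$ is exceptional, then $r(s_\sigma,y_\sigma)>q$ for some $\sigma$. Let $s'\in[s-C-1,s-C]$, so that $s'\le y_\sigma$. By slow oscillation, $r(s',y_\sigma)>q'$ once $|s|$ exceeds a bound independent of $y$. Then
\[
\Theta_{q'}(s')\ge e^{\gamma(s')-\gamma(y_\sigma)}\ge C_1^{-1}\rho(R(s,y))
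\]
for a constant $C_1$. So for large $|n|$, the number $u_n$ is at most $C_1$ times the integral of $\Theta_{q'}$ over $B_n-[C,C+1]$. These intervals have bounded overlap, and hence $I(a,c)<\infty$.

Conversely, suppose that $I(a,c)<\infty$ and $q'>q$. There is $Y>0$ such that if $|s|,|y|\ge Y$ and $r(s,y)>q'$, then $r(s_\sigma,y_\sigma)>q$ for all $\sigma$. If also $y\ge s$, then $R(s,y)$ is exceptional. If instead $|s|\ge Y$, $|y|<Y$ and $y\ge s$, then $s\le-Y$. Hence, for $s\in B_n$ with $|s|\ge Y$,
\[
\Theta_{q'}(s)\le u_n+e^{\gamma(s)-\gamma(-Y)}\chi_{(-\infty,-Y]}(s),
\]
and so $\int\Theta_{q'}<\infty$. Since $G$ is dilatory, Theorem~\ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $L=\log(q/p)$, $A=\log\beta$ and $A_-=-\log\alpha$, so that $0\le A,A_-\le L$. Put $\epsilon_k=1/\log(k+1)$. Let $\Pi$ be the continuous piecewise linear function on $[0,\infty)$ that starts at $\log p$, and alternately rises to $\log q$ and falls to $\log p$, the $k$th rise having slope $A+\epsilon_k$ and the $k$th fall slope $-(A_-+\epsilon_k)$. Define $G$ by
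\[
v(m)=\int_0^{m\vee0}\frac{d\xi}{\log(e+\xi)},\qquad
\gamma^{-1}(m)=\int_0^me^{-\Pi(v(\xi))}\,d\xi .
\]
Then $\gamma'(s)=\exp\Pi(v(\gamma(s)))$. This is constant for $s<0$, and $\gamma''(s)=O(1/\log s)$ as $s\to\infty$. So $G$ is slowly oscillating. Also $p\le\gamma'\le q$, and both values are taken at arbitrarily large $s$. It follows that $p_m(G)=p$ and $q_m(G)=q$.

Substitute $m=\gamma(s)$ in Theorem~\ref{smooth}. We see that $q(L_{1,G})$ is the infimum of those $\mu>0$ for which $\int_{\mathbb R}e^{-\delta(m)}\,dm<\infty$, where
\[
\delta(m)=\inf\{d\ge0:\Pi(v(m+d))-\Pi(v(m))>\log\mu\}.
\]

Let $\mu>\beta$. For $m<0$ we have $\delta(m)\ge|m|$. Choose $\kappa>1$ and $A'>A$ with $\kappa A'<\log\mu$. For large $m$ we have $\Pi'\le A'$ to the right of $v(m)$, and $v(m+d)-v(m)\le d/\log m$. Hence $\delta(m)\ge\kappa\log m$, and the integral converges.

If $\mu<1$, then $\delta=0$ and the integral diverges. Finally, let $1\le\mu<\beta$, and choose $\kappa<1$ with $\kappa A>\log\mu$. Say that the $k$th rise begins at $v(m_k)$. Then $v(m_k)=O(k\log k)$, and so $m_k=O(k\log^2k)$. The length of this rise tends to $L/A\ge1$. For $m\in[m_k,m_k+1]$ and $d=\kappa\log m$, both $v(m+d)-v(m)$ and $v(m+d)-v(m_k)$ tend uniformly to $\kappa$ as $k\to\infty$. So for large $k$, the points $v(m)$ and $v(m+d)$ belong to the $k$th rise, and $\delta(m)\le\kappa\log m$. The intervals $[m_k,m_k+1]$ are eventually disjoint, and $\sum_k(m_k+1)^{-\kappa}=\infty$. So the integral diverges.

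Thus $q(L_{1,G})=\beta$. The same argument, with the falls in place of the rises, gives $p(L_{1,G})=\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loglog}]
The hypothesis says that $\gamma''(s)=o(1/\log|s|)$. So for every $C$, we have $\gamma'(y)/\gamma'(s)\to1$ as $|s|\to\infty$, uniformly for $s\le y\le s+C\log|s|$. Take $C=2/\inf\gamma'$. Then for $L_{1,G}$, and any $p<1<q$, the integrands in Theorem~\ref{smooth} are at most $|s|^{-2}$ for large $|s|$. With (\ref{old}), this shows that both indices of $L_{1,G}$ equal $1$. Now use (\ref{old}) and the inequalities
\[
p(L_{F,G})\ge p_m(F)\,p(L_{1,G}),\qquad q(L_{F,G})\le q_m(F)\,q(L_{1,G})
\]
of Montgomery-Smith (1995, Proposition~3.3). The functions built for Theorem~\ref{range} prove the last assertion.
\end{proof}

\section{THE NON-DILATORY CASE}

When neither $G$ nor $W$ is dilatory, no error at all can be tolerated, and step functions take the place of rectangles. By a step function we mean the maximum of finitely many rectangles.

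\begin{thm}\label{flat}
Suppose that neither $G$ nor $W$ is dilatory, and that $a<1<c$ or $c<1<a$. Then $N(a)\le c$ if and only if
\begin{equation}\label{modular}
\rho(c^{-1}d_af)\le\rho(f)\quad\text{for every step function $f$ with $\rho(f)\le1$.}
\end{equation}
Consequently, the formulas of Theorem~\ref{main} hold if the condition $I(a,c)<\infty$ is replaced by (\ref{modular}).
\end{thm}

Here rectangles do not suffice, and so the hypothesis of Theorem~\ref{main} cannot be removed.

\begin{thm}\label{counter}
There is a $\varphi$-function $G$ such that, for $L_{1,G}$ and every $a<1$, there are no $(a,1/a)$-exceptional rectangles, and yet $N(a)=\infty$.
\end{thm}

The reason for Theorem~\ref{flat} is that unused modular can be filled with a rectangle on which $D$ loses almost nothing.

\begin{lemma}\label{fill}
Suppose that $G$ is not dilatory and $a\le1<c$, or that $W$ is not dilatory and $c\le1<a$. Then for every step function $f$ and every $u>0$, there are rectangles $Q_n$ of area $u$ such that
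\[
\liminf_n\rho(D(f\vee Q_n))\ge\rho(Df)+u .
\]
\end{lemma}

\begin{proof}
In the first case, there are $t_n$ with $G(t_n/c)/G(t_n)\to1$. As $G$ is continuous and strictly increasing, we may assume that $t_n\to0$ or $t_n\to\infty$. Let $Q_n$ have height $t_n$ and area $u$. Then $\rho(DQ_n)\ge\rho(Q_n/c)\to u$. Either the heights or the widths of the $Q_n$ tend to $0$, and so $\rho(Df\wedge DQ_n)\to0$. Now apply (\ref{measure}). In the second case, exchange the roles of height and width.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By monotone convergence, (\ref{modular}) implies that $N(a)\le c$. Conversely, suppose that $N(a)\le c$, and let $f$ be a step function with $\rho(f)=1-u$. If $u=0$, then (\ref{modular}) is immediate. If $u>0$, take $Q_n$ from Lemma~\ref{fill}. Then $\rho(f\vee Q_n)\le1$, so $\rho(D(f\vee Q_n))\le1$, and hence $\rho(Df)\le1-u$.

For the last assertion, note that $N$ is monotone and submultiplicative. So $p(L_{F,G})$ is the supremum of those $p$ with $N(a)\le a^{-1/p}$ for some $a<1$, and similarly for $q(L_{F,G})$.
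\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We use the coordinates of Section~4, with $\phi(s)=s$. Let $P_1=0$ and $P_{n+1}=P_n-n!$. Let $\gamma$ be continuous, with $\gamma(0)=0$, slope $1$ on $[0,\infty)$, and slope $1/n!$ on $[P_{n+1},P_n]$. This is a convex increasing homeomorphism of $\mathbb R$. Write $a=e^{-\tau}$, where $\tau>0$. By convexity, $\gamma(y-\tau)-\gamma(s-\tau)\le\gamma(y)-\gamma(s)$ for $s\le y$. So no rectangle is $(a,1/a)$-exceptional.

Now let $c=e^r$, with $r>0$ arbitrary, and fix $0<\eta<\min\{1,\tau/(1+r)\}$. Put $P=P_{n+1}$ and $\delta=1/n!$. Define $s$ by $e^{\gamma(s)-\gamma(P)}=1-\eta$, and let
\[
f=R(s,P-r)\vee R(P,P+1).
\]
Then $Df\ge R(s,P)\vee R(P+\tau,P+1+r)$. For large $n$,
\begin{align*}
\rho(f)&=(1-\eta)e^{r\delta/(n+1)}+\eta e^{-\delta}=1-\eta\delta+o(\delta)<1,\\
\rho(Df)&\ge1-\eta+(e^{\tau\delta}-1+\eta)e^{-(1+r)\delta}
=1+\bigl(\tau-\eta(1+r)\bigr)\delta+o(\delta)>1 .
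\end{align*}
Hence $N(a)>c$.
\end{proof}

\section{QUASI-NORMS AND CONVEXITY OF ORLICZ--LORENTZ SPACES}

Montgomery-Smith (1995, Theorem~4.2) found a dilatory $G$ for which $L_{1,G}$ is not quasi-normed. The first result of this section says exactly which spaces are quasi-normed. In particular, Theorems~\ref{main} and~\ref{norms} apply to all of them. The necessity of the condition on $G$ is essentially Lemma~5.2.2 of Montgomery-Smith (1992); for Orlicz spaces, see Kami\'nska and \.Zyluk (2019, Theorem~1.8).

\begin{thm}\label{quasi}
Let $F$ and $G$ be $\varphi$-functions. The functional of $L_{F,G}$ is a quasi-norm if and only if $G$ is dilatory and $I(\frac12,c)<\infty$ for some $c$.
\end{thm}

\begin{proof}
Suppose that the two conditions hold, with $G(Kt)\ge2G(t)$. By Theorem~\ref{main}, $p(L_{F,G})>0$, and so $N(\frac12)<\infty$. If $\norm f,\norm g\le1$, then $\rho(f^*\vee g^*)\le2$. Since $(f+g)^*\le2d_{1/2}(f^*\vee g^*)$, we get $\norm{f+g}\le2KN(\frac12)$.

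Conversely, suppose that the functional is a quasi-norm. If $G$ were not dilatory, we could apply Lemma~\ref{fill} with $a=u=1$, any $c>1$, and $f$ a rectangle of area $1$. This would give $\norm{f+Q_n}>c$ for large $n$, although $\norm f=\norm{Q_n}=1$. So $G$ is dilatory. Also, $d_{1/2}f$ has the same distribution as the sum of two disjoint copies of $f$. Hence $N(\frac12)<\infty$, and Theorem~\ref{norms} gives $I(\frac12,c)\le1$ for some $c$.
\end{proof}

A space is \emph{$p$-convex} if $\|(\sum|f_i|^p)^{1/p}\|\le C(\sum\norm{f_i}^p)^{1/p}$ for a constant $C$ and all finite families. Montgomery-Smith (1995, Theorem~5.3) showed that $p(L_{F,G})\ge p$ is necessary for this. He also showed that $p(L_{F,G})>p$ is sufficient under a condition on $G$, which holds in particular if $G(t^{1/p})$ is equivalent to a convex function. We close this gap when $p<p_m(G)$. For $G(t)=t^r$ and $p=1$, the result amounts to the normability criterion of Sawyer (1990). See Kami\'nska, Maligranda and Persson (2003) for related results.

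\begin{thm}\label{convex}
Let $0<p<p_m(G)$. Then the following are equivalent.
\begin{enumerate}
\item[i)] $L_{F,G}$ is $p$-convex.
\item[ii)] $p(L_{F,G})>p$.
\item[iii)] $I(a,c)<\infty$ for some $a<1$ and some $c<a^{-1/p}$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{main} shows that (ii) and (iii) are equivalent. The result just quoted shows that (ii) implies (i), since $p_m(G)>p$ makes $G(t^{1/p})$ equivalent to a convex function. Assume (i). Replacing $F$ and $G$ by $F(t^{1/p})$ and $G(t^{1/p})$, we may take $p=1$.

Say that $f$ majorizes $g$ if $\int_0^xg^*\le\int_0^xf^*$ for all $x$. In that case $\norm g\le C\norm f$, where $C$ is the convexity constant. Indeed, by monotone convergence it is enough to consider step functions on a common grid of equal intervals. Then $g^*$ lies under a convex combination of rearrangements of $f^*$, by the theorems of Hardy--Littlewood--P\'olya and Birkhoff.

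Let $f$ be a step function with $\rho(f)\le1$, let $k\ge2$, and put $b=2^{1-k}$. For $0\le i<k$, let $f_i$ be obtained by averaging $f$ over each interval $(2^{n-k},2^n]$ with $n\equiv i\pmod k$. Each $f_i$ is non-increasing and majorized by $f$. So (\ref{measure}) gives $\rho(\max_if_i/C)\le k$. Fixing $1<r<p_m(G)$, we obtain $\norm{\max_if_i}\le C_1k^{1/r}$, with $C_1$ independent of $f$ and $k$.

If $2^{n-1}<x\le2^n$, then
\[
\max_if_i(x)\ge2^{-n}\int_{2^{n-k}}^{2^n}f\ge\tfrac12h(x),\qquad\text{where }h(x)=\int_b^1f(ax)\,da .
\]
The function $h$ is non-increasing, and
\[
\int_0^xh=\int_b^1\Bigl(\int_0^{ax}f\Bigr)\frac{da}a\ge\log(1/b)\int_0^{bx}f=\log(1/b)\int_0^xb\,d_bf .
\]
Thus $h$ majorizes $b\log(1/b)\,d_bf$, and so
\[
b\,N(b)\le\frac{2CC_1k^{1/r}}{(k-1)\log2}.
\]
For large $k$ this is less than $1$. By submultiplicativity, $p(L_{F,G})>1$.
\end{proof}

\section{ADDITIONAL COMMENTS}

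The bounds in (\ref{old}) are the two extremes of Theorem~\ref{main}. If $p<p_m(F\circ G^{-1})p_m(G)$, then for small $a$ there are no $(a,a^{-1/p})$-exceptional rectangles at all. The bound $p_m(F)$ comes from looking only at rectangles of area $1$. The true index is decided by the exceptional rectangles of small area.

For dilatory $G$, Theorem~\ref{main} gives the description that Montgomery-Smith asked for. We have $p(L_{1,G})=q(L_{1,G})=1$ if and only if, for every $0<\epsilon<1$, there are $a<1<b$ such that $I(a,a^{-1-\epsilon})$ and $I(b,b^{-1+\epsilon})$ are finite. For other $G$, Theorem~\ref{flat} applies.

We leave two questions open.
\begin{enumerate}
\item[i)] Condition (\ref{modular}) is exact, but it involves all step functions and so is less explicit than the test of Theorem~\ref{main}. Can it be simplified? Theorem~\ref{counter} shows that one step is not enough.
\item[ii)] Which spaces $L_{F,G}$ are $p$-convex at the endpoint $p=p_m(G)$? The space $L_1$ shows that Theorem~\ref{convex} does not extend to this case.
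\end{enumerate}

\section*{REFERENCES}

\begin{list}{}{\setlength\leftmargin{2em}\setlength\itemindent{-2em}\setlength\itemsep{0pt}}
\item Boyd, D.W. (1969). Indices of function spaces and their relationship to interpolation, \emph{Canad. J. Math.} 21, 1245--1254.
\item Boyd, D.W. (1971). Indices for the Orlicz spaces, \emph{Pacific J. Math.} 38, 315--323.
\item Kalton, N.J. (1993). Calder\'on couples of rearrangement invariant spaces, \emph{Studia Math.} 106, 233--277.
\item Kami\'nska, A., Maligranda, L. and Persson, L.E. (2003). Indices, convexity and concavity of Calder\'on--Lozanovskii spaces, \emph{Math. Scand.} 92, 141--160.
\item Kami\'nska, A. and \.Zyluk, M. (2019). Local geometric properties in quasi-normed Orlicz spaces, arXiv:1911.10256.
\item Maligranda, L. (1985). Indices and interpolation, \emph{Dissertationes Math.} 234.
\item Montgomery-Smith, S.J. (1992). Comparison of Orlicz--Lorentz spaces, \emph{Studia Math.} 103, 161--189; arXiv:math/9201221.
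\item Montgomery-Smith, S.J. (1995). Boyd indices of Orlicz--Lorentz spaces, in \emph{Function Spaces, the Second Conference}, Marcel Dekker; arXiv:math/9412215.
\item Musielak, J. (1983). \emph{Orlicz Spaces and Modular Spaces}, Lecture Notes in Math. 1034, Springer.
\item Nekvinda, A. (2002). Equivalence of $\ell^{\{p_n\}}$ norms and shift operators, \emph{Math. Inequal. Appl.} 5, 711--723.
\item Sawyer, E. (1990). Boundedness of classical operators on classical Lorentz spaces, \emph{Studia Math.} 96, 145--158.
\end{list}

\end{document}
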